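# A SHORT PROOF OF THE CURVATURE FORMULA FOR DETERMINANT BUNDLES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Paycha and Rosenberg showed that the curvature of the Bismut-Freed connection is minus a regularized first Chern form plus a correction term. They computed this term by two separate arguments, once as a Wodzicki residue and once as a limit of heat traces. We obtain both results from a single elementary identity, which holds before the regularization is removed. The proof uses no anomaly formula for weighted traces and no transgression formula, and it identifies the two correction terms directly.

## 0. Introduction

If a superbundle $\mathcal E$ of finite rank has a connection with curvature $\Omega$, then its determinant line has curvature $-\operatorname{str}\Omega$. When the fibers are spaces of sections carrying an odd elliptic family $L$, both sides of this equation still make sense. One becomes the curvature of the Bismut-Freed connection [BF] on Quillen's line bundle [Q], and the other becomes minus a first Chern form regularized by $Q=L^2$. They are no longer equal, and the main results of Paycha and Rosenberg [PR, Theorems 3, 5] compute the difference. In this paper we give a shorter proof of both theorems.

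As background, the two arguments in [PR] are independent. The first works with the renormalized supertrace, which is not cyclic and does not commute with differentiation. Each failure is corrected by an anomaly formula from [CDMP], derived from the canonical trace of [KV]. This approach is continued in [CDP] and [P]. The second argument follows [BF] and [BGV] and integrates the transgression formula for a family of superconnections. Scott [Sc] develops this approach using zeta forms. It is noted in [PR] that the two answers are hard to compare directly.

We differentiate first and renormalize last, so that only ordinary traces are manipulated. The key step is to compute the two partial derivatives in the curvature with two different connections, $\nabla$ and $L^{-1}\nabla L$. The Leibniz rule then gives the Chern form and one remaining term $\frac12\operatorname{str}C(e^{-\varepsilon Q})$, where $C$ is linear and $C(I)=0$. We evaluate this term in two ways:

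- a Mellin transform gives the residue of $C(\log Q)$, which is the formula of [PR] term by term (Theorem 3);
- Duhamel's formula gives the heat trace form (Proposition 4 and Theorem 5).

These three statements are numbered as in [PR].

In §1, we fix the setting and state the two standard analytic facts we assume. Both are already needed to define the terms in the theorems. The basic identity is proved in §2 and the main results in §3. In §4, we remove the assumption that $L$ is invertible.

Several ingredients are classical. Comparing two connections through their difference is the method of Chern and Simons [CS]. Lemma 2 is a case of the residue theorem for holomorphic families [W], [Gu], [KV], and it is also the mechanism behind the anomaly formulas of [MN], [CDMP]. We need it once and include its proof. The spectral cutoffs in §4 come from [Q], [BF]. The contribution here is Lemma 1 and the deduction of both theorems from it.

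• **Notation:** $M$ is a closed manifold of dimension $n$, and $E=E^+\oplus E^-$ is a hermitian superbundle over $M$. A PDO is a finite sum of classical pseudodifferential operators of real order on $E$, with smooth symbols. Operator identities are read on smooth sections. We write $\operatorname{tr}^\pm$ for the trace of the $E^\pm$ block and $\operatorname{str}=\operatorname{tr}^+-\operatorname{tr}^-$. The graded Wodzicki residue, denoted res in [PR, §6], is
$$\operatorname{sres}A=(2\pi)^{-n}\int_M\int_{|\xi|=1}\operatorname{str}\sigma_{-n}(A)(x,\xi)\,dS(\xi)\,dx .$$

## 1. Half-weighted superbundles and their determinant bundles

Let $(\mathcal E,L)$ be a half-weighted superbundle over a manifold $B$, as in [PR]. Thus the fibers of $\mathcal E=\mathcal E^+\oplus\mathcal E^-$ are modeled on Sobolev sections of $E$, the transition maps are even PDOs, and $L$ is a smooth family of odd, self-adjoint, classical elliptic operators of constant positive order. Set $Q=L^2$ and $q=\operatorname{ord}Q$. As in [PR, §4], $q$ is an integer; this is used only in (F2) below. The leading symbol of $Q$ need not be scalar. Until §4, $L$ is invertible.

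A connection will mean an even connection given locally by $\nabla=d+\theta$, with $\theta$ a smooth PDO-valued one-form of any order. It need not be unitary. We fix one, and set
$$\alpha=L^{-1}[\nabla,L].$$

Our results are identities between two-forms, so they can be checked after pulling back to a disc in $\mathbf R^2$. Hence we take $B$ to be a disc with coordinates $b^1,b^2$, and identify a two-form with its value on $(\partial_1,\partial_2)$. We write
$$L_i=[\nabla_i,L],\qquad \alpha_i=L^{-1}L_i,\qquad \Omega=[\nabla_1,\nabla_2].$$
The $L_i$ are odd, while the $\alpha_i$ and $\Omega$ are even.

• **Smoothing operators:** If $A$ is a PDO and $K$ is smoothing, both of definite parity, then $\operatorname{str}(AK)=\pm\operatorname{str}(KA)$, with the minus sign when both are odd. In particular $\operatorname{str}[\theta_i,K]=0$. So for a smooth family $K$ and for *every* connection,
$$\partial_i\operatorname{str}K=\operatorname{str}[\nabla_i,K].\tag{1.1}$$
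The same is true of $\operatorname{tr}$. Every connection also satisfies Duhamel's formula
$$[\nabla_i,e^{-\varepsilon Q}]=-\int_0^\varepsilon e^{-sQ}[\nabla_i,Q]\,e^{-(\varepsilon-s)Q}\,ds .\tag{1.2}$$

By the spectral theorem, $e^{-sQ}$ is bounded on each Sobolev space, uniformly in $s\ge0$. Between any two Sobolev spaces its norm is $O(s^{-k}e^{-\delta s})$ for some $k$ and some $\delta>0$. By (1.2), a bound of this form also holds for its derivatives in $b$. These bounds justify the integrals and interchanges below.

• **Complex powers and heat expansions:** A *holomorphic family* is a finite sum of families $T(z)$ of the following kind. The kernel of $T(z)$ is smooth off the diagonal and holomorphic in $z$. Its local symbols have expansions in terms homogeneous of degrees $c-qz-j$, $j\ge0$, with $c\in\mathbf R$. The terms and remainders are holomorphic in $z$, with locally uniform estimates. This class is stable under composition with fixed PDOs. We use two facts.

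**(F1)** [Se]; see also [KV]. *Let $Q$ be classical elliptic of order $q>0$, and suppose that $Q$ and its leading symbol have spectrum in $(0,\infty)$. Then $Q^{-z}$ is a holomorphic family. If $Q$ depends smoothly on $b$, then so does $Q^{-z}$, and its derivatives in $b$ are holomorphic families.*

**(F2)** [GS]; for families see [Sc]. *For $Q$ positive elliptic of integer order $q>0$ and $A$ classical of order $a$,*
$$\operatorname{tr}(Ae^{-\varepsilon Q})\sim\sum_{j\ge0}a_j\varepsilon^{(j-a-n)/q}+\sum_{k\ge0}(c_k+c_k'\log\varepsilon)\varepsilon^k\qquad(\varepsilon\to0).$$
*For smooth families $A,Q$, the coefficients are smooth in $b$ and the expansion can be differentiated in $b$.*

For $\mu\in\mathbf R$, the renormalized limit $\operatorname{Lim}^\mu$ of such an expansion is its constant term minus $\mu$ times the coefficient of $\log\varepsilon$. The renormalized first Chern form is
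$$R_1^{Q,\mu}=\operatorname{Lim}^\mu\operatorname{str}(\Omega e^{-\varepsilon Q}).$$

• **The determinant connections:** In the frame $\operatorname{Det}L^+$ of the determinant bundle, the cutoff connection and the renormalized connection have connection forms
$$\omega_\varepsilon=\operatorname{tr}^+(\alpha e^{-\varepsilon Q}),\qquad \operatorname{Lim}^\mu\omega_\varepsilon .$$
Denote their curvatures by $\Omega^{\mathrm{Det},\varepsilon}$ and $\Omega^{\mathrm{Det},\mu}$. By (F2),
$$\Omega^{\mathrm{Det},\mu}=\operatorname{Lim}^\mu\Omega^{\mathrm{Det},\varepsilon}.\tag{1.3}$$

As usual, only the supertrace part of $\omega_\varepsilon$ contributes to the curvature. Indeed, (1.1) and (1.2) give $d\operatorname{tr}e^{-tQ}=-2t\operatorname{tr}(\alpha Qe^{-tQ})$, so
$$\operatorname{tr}(\alpha e^{-\varepsilon Q})=-\tfrac12\,d\int_\varepsilon^\infty t^{-1}\operatorname{tr}e^{-tQ}\,dt$$
is exact. Since $2\operatorname{tr}^+=\operatorname{tr}+\operatorname{str}$, we have
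$$2\,\Omega^{\mathrm{Det},\varepsilon}=\partial_1\operatorname{str}(\alpha_2e^{-\varepsilon Q})-\partial_2\operatorname{str}(\alpha_1e^{-\varepsilon Q}).\tag{1.4}$$

## 2. The curvature before renormalization

For a family $F$ of even operators, define
$$C(F)=[\alpha_1,F]\,\alpha_2+\alpha_2[\nabla_1,F]-\alpha_1[\nabla_2,F].$$
This is linear in $F$, and $C(I)=0$.

**Lemma 1:** *For every $\varepsilon>0$,*
$$\Omega^{\mathrm{Det},\varepsilon}=-\operatorname{str}(\Omega e^{-\varepsilon Q})+\tfrac12\operatorname{str}C(e^{-\varepsilon Q}).$$

**Proof:** Put $F=e^{-\varepsilon Q}$. The connection $\nabla'=L^{-1}\nabla L=\nabla+\alpha$ has curvature $L^{-1}\Omega L$. When we substitute $\alpha_i=\nabla_i'-\nabla_i$, the mixed commutators cancel:
$$[\nabla_1',\alpha_2]-[\nabla_2,\alpha_1]=[\nabla_1',\nabla_2']-[\nabla_1,\nabla_2]=L^{-1}\Omega L-\Omega .$$
Now apply (1.1) to (1.4), using $\nabla'$ for the first derivative and $\nabla$ for the second:
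$$2\,\Omega^{\mathrm{Det},\varepsilon}=\operatorname{str}\big((L^{-1}\Omega L-\Omega)F\big)+\operatorname{str}\big(\alpha_2[\nabla_1',F]-\alpha_1[\nabla_2,F]\big).\tag{2.1}$$
The first term is $-2\operatorname{str}(\Omega F)$, because $L$ is odd and commutes with $F$. The second is $\operatorname{str}C(F)$, because $\operatorname{str}(\alpha_2[\alpha_1,F])=\operatorname{str}([\alpha_1,F]\alpha_2)$. •

In finite rank we may set $\varepsilon=0$, and the last term disappears. In infinite rank it leaves a finite contribution, which we now compute.

## 3. The two forms of the obstruction

• **The obstruction as a residue:** We begin with a calculation in polar coordinates.

**Lemma 2:** *Let $T(z)$ be a holomorphic family with $T(0)=0$. Then $T'(0)$ is a PDO. The function $\operatorname{str}T(z)$, defined for large $\operatorname{Re}z$, has a meromorphic continuation which is regular at $z=0$, with value $q^{-1}\operatorname{sres}T'(0)$.*

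**Proof:** By a partition of unity, we may assume that the kernel of $T(z)$ has compact support in one chart. Its full symbol $\sigma(z)$ vanishes at $z=0$, and hence so does each term $\sigma_\nu(z)$ homogeneous of degree $\nu-qz$. Therefore differentiating $\sigma_\nu(z)$ at $z=0$ produces no $\log|\xi|$ term, and $T'(0)$ is a PDO with homogeneous terms $\sigma_\nu'(0)$.

For $|\xi|\ge1$, write $\sigma=\sum_{\nu\ge-n}\sigma_\nu+r$. The sum is finite, and $r$ is integrable for $\operatorname{Re}z>-\delta$, for some $\delta>0$. Set
$$s_\nu(z)=(2\pi)^{-n}\int\!\!\int_{|\xi|=1}\operatorname{str}\sigma_\nu(z)\,dS\,dx .$$
For large $\operatorname{Re}z$, integration in $|\xi|$ gives
$$\operatorname{str}T(z)=(2\pi)^{-n}\iint\operatorname{str}\sigma(z)\,d\xi\,dx=\sum_{\nu\ge-n}\frac{s_\nu(z)}{qz-\nu-n}+\rho(z).$$
Here $\rho$ collects the contributions of $r$ and of $|\xi|\le1$, so it is holomorphic for $\operatorname{Re}z>-\delta$. Both $\rho$ and every $s_\nu$ vanish at $0$. Thus only $\nu=-n$ survives as $z\to0$, and it gives $s_{-n}'(0)/q=q^{-1}\operatorname{sres}T'(0)$. •

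**Theorem 3:** *For every $\mu\in\mathbf R$ and all tangent vectors $X,Y$ at a point of $B$,*
$$\Omega^{\mathrm{Det},\mu}(X,Y)=-R_1^{Q,\mu}(X,Y)+\mathcal R(X,Y),$$
*where, with $\alpha_X=L^{-1}[\nabla_X,L]$,*
$$2\mathcal R(X,Y)=\frac1q\operatorname{sres}\Big([\log Q,\alpha_X]\,\alpha_Y-\alpha_Y[\nabla_X,\log Q]+\alpha_X[\nabla_Y,\log Q]\Big).$$

**Proof:** For $(X,Y)=(\partial_1,\partial_2)$, the operator in parentheses is $-C(\log Q)$. Let $h(\varepsilon)=\operatorname{str}C(e^{-\varepsilon Q})$. By Lemma 1 and (1.3), we must show that
$$\operatorname{Lim}^\mu h=-q^{-1}\operatorname{sres}C(\log Q).$$

By Lemma 1 and (F2), $h$ has an asymptotic expansion at $0$. Let $h_0+h_1\log\varepsilon$ be its terms of order zero. At infinity, $h$ decays exponentially. Since $C$ is linear, for large $\operatorname{Re}z$ we have
$$\operatorname{str}C(Q^{-z})=\frac1{\Gamma(z)}\int_0^\infty\varepsilon^{z-1}h(\varepsilon)\,d\varepsilon .$$
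Near $z=0$, the continuation of the right side is
$$\big(z+O(z^2)\big)\big(-h_1z^{-2}+h_0z^{-1}+O(1)\big).$$
By (F1), $C(Q^{-z})$ is a holomorphic family. At $z=0$ its value is $C(I)=0$ and its derivative is $-C(\log Q)$. By Lemma 2, the left side is therefore regular at $0$, with value $-q^{-1}\operatorname{sres}C(\log Q)$. Regularity forces $h_1=0$, and then this value is $h_0=\operatorname{Lim}^\mu h$. •

• **The obstruction as a heat trace:** We use the trace form of [JLO],
$$\langle I,A,A\rangle_{\varepsilon,2,Q}=\int_{\Delta^2}\operatorname{str}\big(e^{-\sigma_0\varepsilon Q}Ae^{-\sigma_1\varepsilon Q}Ae^{-\sigma_2\varepsilon Q}\big)\,d\sigma_1d\sigma_2,$$
where $\Delta^2=\{\sigma_j\ge0,\ \sum\sigma_j=1\}$. We take $A=[\nabla,L]=db^1L_1+db^2L_2$, with the usual rule that one-forms anticommute with odd operators.

The superconnection $\nabla^L_\varepsilon=\nabla+\sqrt\varepsilon L$ has square $\varepsilon Q+\sqrt\varepsilon[\nabla,L]+\nabla^2$. Its Chern character is $\operatorname{ch}(\nabla_\varepsilon^L)=\operatorname{str}\exp(-(\nabla^L_\varepsilon)^2)$, with the exponential defined by the finite Volterra series in the terms of positive degree. The second equality below is just the degree two part of this definition.

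**Proposition 4:** *For every $\varepsilon>0$,*
$$\Omega^{\mathrm{Det},\varepsilon}=\operatorname{ch}(\nabla^L_\varepsilon)_{[2]}=-\operatorname{str}(\Omega e^{-\varepsilon Q})+\varepsilon\langle I,[\nabla,L],[\nabla,L]\rangle_{\varepsilon,2,Q}.$$

**Proof:** For PDOs $S,T$, put
$$(S,T)_\varepsilon=\int_0^\varepsilon\operatorname{str}\big(Se^{-sQ}Te^{-(\varepsilon-s)Q}\big)\,ds .$$
This pairing is symmetric on even operators and antisymmetric on odd operators. It satisfies $(S,QT)_\varepsilon=(SQ,T)_\varepsilon$, and $(S,TL)_\varepsilon=-(LS,T)_\varepsilon$ for $S$ even and $T$ odd.

Since $Q=L^2$ and $\nabla'=\nabla+\alpha$,
$$[\nabla_2,Q]=L_2L+Q\alpha_2,\qquad[\nabla_1',Q]=L_1L+\alpha_1Q .$$
Applying (1.2) to the last term of (2.1) gives
$$\operatorname{str}C(e^{-\varepsilon Q})=(\alpha_1,L_2L+Q\alpha_2)_\varepsilon-(\alpha_2,L_1L+\alpha_1Q)_\varepsilon .$$
The two terms containing $Q$ cancel. Since $L\alpha_i=L_i$, what remains is
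$$\operatorname{str}C(e^{-\varepsilon Q})=-(L_1,L_2)_\varepsilon+(L_2,L_1)_\varepsilon=-2(L_1,L_2)_\varepsilon .\tag{3.1}$$

Now let $g(s)=\operatorname{str}(L_1e^{-s\varepsilon Q}L_2e^{-(1-s)\varepsilon Q})$. The integrand of the trace form depends only on $s=\sigma_1$, and integrating out $\sigma_2$ gives a factor $1-s$. By the sign rule, the two orderings of $L_1,L_2$ contribute $-g(s)$ and $-g(1-s)$. Hence
$$\varepsilon\langle I,[\nabla,L],[\nabla,L]\rangle_{\varepsilon,2,Q}=-\varepsilon\int_0^1(1-s)\big(g(s)+g(1-s)\big)\,ds=-(L_1,L_2)_\varepsilon .\tag{3.2}$$
The result follows from Lemma 1, (3.1) and (3.2). •

Applying $\operatorname{Lim}^\mu$ and using (1.3) gives the second main result.

**Theorem 5:** *For every $\mu\in\mathbf R$,*
$$\Omega^{\mathrm{Det},\mu}=\operatorname{Lim}^\mu\operatorname{ch}(\nabla_\varepsilon^L)_{[2]}=-R_1^{Q,\mu}+\operatorname{Lim}^\mu\big(\varepsilon\langle I,[\nabla,L],[\nabla,L]\rangle_{\varepsilon,2,Q}\big).$$

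• **Remarks:** (1) By (3.1) and (3.2), the obstructions in Theorems 3 and 5 are renormalized limits of the same function $h/2$. This is the direct comparison mentioned in the introduction.

(2) It suffices that $\theta$ be a smooth family of operators of finite order on the Sobolev scale, provided $[\nabla,L]$ and $\Omega$ are smooth families of PDOs. The only new point is that $[\nabla_i,Q^{-z}]$ is still a holomorphic family. For each classical summand $Z$ of $[\nabla_i,Q]$, choose $k\in\mathbf R$ so that $ZQ^{-k}$ has order $q$. By the Cauchy integral formula, the contribution of $Z$ to $[\nabla_i,Q^{-z}]$ is the upper right entry of
$$\begin{pmatrix}Q&ZQ^{-k}\\0&Q\end{pmatrix}^{-z},$$
multiplied on the right by $Q^k$. Now (F1) applies.

## 4. Families with kernel

The formulas in [PR] are written for invertible $L$, with an indication that spectral cutoffs handle the general case. We supply this step.

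Near a given point of $B$, choose $a>0$ outside the spectrum of $Q$. Let $P$ be the spectral projection for $[0,a)$, and let $P'=I-P$. Then $P$ is a smooth family of finite rank smoothing operators commuting with $L$. From now on, $L^{-1}$ and $\log Q$ are taken on $P'\mathcal E$ and extended by zero. A different choice of $a$ changes them by smoothing operators, so $\mathcal R$ is unaffected.

Locally the determinant bundle is $(\Lambda^{\rm top}P\mathcal E^+)^*\otimes\Lambda^{\rm top}P\mathcal E^-$. Its connection is the one induced by $P\nabla P$, plus the one-form $\operatorname{Lim}^\mu\operatorname{tr}^+(\alpha e^{-\varepsilon Q})$ [BF], [BGV, §9.7].

**Corollary 6:** *With these conventions, Theorems 3 and 5 hold for every half-weighted superbundle, whatever the kernel and index of $L^+$.*

**Proof:** The Volterra expansion and (3.2) do not involve $L^{-1}$. So we must show that
$$\Omega^{\mathrm{Det},\mu}+R_1^{Q,\mu}=\mathcal R=-\operatorname{Lim}^\mu(L_1,L_2)_\varepsilon .\tag{4.1}$$
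Note that $(S,T)_\varepsilon=O(\varepsilon)$ if $S$ or $T$ is smoothing, since the integrand is then bounded.

Write $\nabla=\nabla^0+K$, with $\nabla^0=P\nabla P+P'\nabla P'$. The one-form $K=(P'-P)[\nabla,P]$ is smoothing, and it is off-diagonal for the splitting $P\mathcal E\oplus P'\mathcal E$. Replacing $\nabla$ by $\nabla^0$ changes no term of (4.1):

- The determinant connection is unchanged, since $P\nabla P$ is unchanged and $[K,L]$ is off-diagonal.
- $\Omega$ changes by $[\nabla^0_1,K_2]-[\nabla_2^0,K_1]+[K_1,K_2]$. This is smoothing and has supertrace zero, so $R_1^{Q,\mu}$ is unchanged.
- $C(\log Q)$ and the $L_i$ change by smoothing operators, which affect neither the residue nor the limit.

We may therefore assume that $\nabla$ preserves the splitting. Then each term of (4.1) is a sum of two contributions. On $P\mathcal E$, the left side vanishes by the finite rank formula, and the other two terms vanish because $P$ is smoothing. On $P'\mathcal E$, $L$ is invertible, and §§1–3 apply with $e^{-\varepsilon Q}P'$ and $(Q+P)^{-z}P'$ in place of $e^{-\varepsilon Q}$ and $Q^{-z}$. Here (F1) and (F2) are used for $Q+P$, and $C(P')=0$ replaces $C(I)=0$. •
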